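\documentclass[12pt,oneside]{report}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tc}{\tilde\chi}

\title{Joint Distribution Functions for Edge Eigenvalues in the Orthogonal and Even $\beta$ Ensembles:\\ Coupled Painlev\'e Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
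\maketitle

\begin{abstract}
We obtain Painlev\'e representations for the joint distribution of any finite set of edge eigenvalues of the Gaussian $\beta$--ensemble, for $\beta=1$ and for every even $\beta$. When $\beta=2r$, the generating function with $k$ thresholds is a component of the unique solution of a linear boundary value problem of size $r^k$. The coefficients are rational in the coupled Painlev\'e II functions of the unitary case. For $\beta=1,4$ the problem reduces to one equation in a Clifford algebra, and its case $k=1$ is Dieng's theorem on the $m^{th}$ largest eigenvalue.
\end{abstract}

\chapter{Introduction}

\section{Motivation}

The Gaussian $\beta$--ensemble is the law on $\ell_1>\dots>\ell_N$ with density proportional to
\[
\prod_i w(\ell_i)\prod_{i<j}|\ell_i-\ell_j|^\beta .
\]
For even $\beta=2r$ we take $w(\ell)=e^{-\ell^2}$ and $n=rN$. For $\beta=1$ we take $w(\ell)=e^{-\ell^2/2}$ and $n=N$. Ram\'irez, Rider and Vir\'ag \cite{RRV} proved that the variables $\sqrt2\,n^{1/6}(\ell_m-\sqrt{2n})$ converge, in the sense of finite dimensional distributions, to a sequence $\hat\ell_1>\hat\ell_2>\cdots$ tending to $-\infty$. A bounded change of $n$ does not affect the limit. For $\beta=2r$ our points are $r^{2/3}$ times those of \cite{RRV}; for $\beta=1,2,4$ they are normalized as in \cite{Di}.

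Fix thresholds $\infty=x_0>x_1>\dots>x_k$ and numbers $s_1,\dots,s_k\in[0,1]$, and set
\[
s_{k+1}=1,\qquad \sigma_j=s_{j+1}-s_j,\qquad \chi=\sum_{j=1}^k\sigma_j\mathbf 1_{(x_j,\infty)},\qquad \tc=1-\chi .
\]
Thus $\tc=s_j$ on $(x_j,x_{j-1})$. The generating function $G_\beta(x,\sigma)=\E\prod_i\tc(\hat\ell_i)$ determines all joint distributions, since
\begin{equation}\label{joint}
\mathbb P\bigl(\hat\ell_{m_1}\le x_1,\dots,\hat\ell_{m_k}\le x_k\bigr)
=\sum_{a}\frac{\partial_{s_1}^{a_1}\cdots\partial_{s_k}^{a_k}G_\beta}{a_1!\cdots a_k!}\bigg|_{s=0},
\end{equation}
the sum being over $a$ with $a_1+\dots+a_j<m_j$ for all $j$. We write $x+t=(x_1+t,\dots,x_k+t)$. The unitary case is known.

\begin{thm}[Tracy, Widom \cite{TW1} for $k=1$; Claeys, Doeraene \cite{CD}]
\[
G_2(x,\sigma)=\exp\Bigl[-\int_0^\infty t\sum_j\sigma_jq_j(t)^2\,dt\Bigr],
\]
where the $q_j$ solve the coupled Painlev\'e II system
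\begin{equation}\label{cPII}
q_j''=(x_j+t)\,q_j+2q_j\sum_l\sigma_lq_l^2,\qquad q_j(t)\sim\Ai(x_j+t)\quad(t\to\infty).
\end{equation}
\end{thm}

The functions in \cite{CD} are $\sqrt{\sigma_j}\,q_j$. We recall their construction in Chapter~\ref{ch:gue}. For a single threshold, Dieng extended the formulas of \cite{TW3} as follows.

\begin{thm}[Dieng \cite{Di}]\label{dieng}
Let $k=1$, $\sigma_1=\lambda$, $\tilde\lambda=2\lambda-\lambda^2$ and $\mu(\lambda)=\sqrt\lambda\int_0^\infty q_1\,dt$. Then
\begin{align*}
G_4(x,\lambda)&=G_2(x,\lambda)^{1/2}\cosh\tfrac{\mu(\lambda)}2,\\
G_1(x,\lambda)&=G_2(x,\tilde\lambda)^{1/2}\Bigl[\cosh\tfrac{\mu(\tilde\lambda)}2-\sqrt{\tfrac{\lambda}{2-\lambda}}\,\sinh\tfrac{\mu(\tilde\lambda)}2\Bigr].
\end{align*}
\end{thm}

Later work has moved beyond $\beta=1,2,4$. Bloemendal and Vir\'ag \cite{BV} characterized the law of a single $\hat\ell_m$ by partial differential equations. Starting from these, Rumanov \cite{Ru} found a linear system with Painlev\'e II coefficients for $\beta=6$; see also \cite{GIKM,IP}. Wang and Xu \cite{WX} have recently proved that, for $\beta=2r$, the law of $\hat\ell_1$ is given by the Hastings--McLeod function and an auxiliary linear system with $r$ components. That is the case $k=1$, $s_1=0$ of our problem. For several intervals and $\beta=1,4$ there are finite $N$ results, namely the reduction to finite determinants in \cite{TW3} and the partial differential equations of \cite{AvM}. We know of no earlier Painlev\'e representation of $G_\beta$ with $k\ge2$ and $\beta\ne2$.

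\section{Statement of the Main Results}

For $r\ge2$ let $\mathcal B$ be the set of pairs $(S,\alpha)$ with $S\subset\{1,\dots,k\}$ and $\alpha\in\{0,\dots,r-2\}^S$. It has $r^k$ elements.

\begin{thm}\label{main}
Let $\beta=2r$ with $r\ge2$, and let $k\ge1$. There is a $\mathcal B\times\mathcal B$ matrix $M(x,\sigma,q,p)$ of rational functions over $\mathbb Q$, defined in \eqref{Mdef}, with the following property. For all $x_1>\dots>x_k$ and $s\in[0,1]^k$, the system
\begin{equation}\label{ode}
\Psi'(t)=M\bigl(x+t,\sigma,q(t),q'(t)\bigr)\,\Psi(t)
\end{equation}
is regular for large $t$ and has exactly one solution such that, as $t\to\infty$,
\begin{equation}\label{bc}
\Psi_\emptyset\to1,\qquad \Psi_{S,\alpha}=O\Bigl(\exp\bigl[-\tfrac23\bigl(1-\tfrac1r\bigr)|S|\,t^{3/2}\bigr]\Bigr).
\end{equation}
This solution continues analytically to all real $t$, and
\[
G_\beta(x+t,\sigma)=\Psi_\emptyset(t).
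\]
In particular $G_\beta(x+t,\sigma)$ satisfies a nontrivial linear differential equation of order at most $r^k$ whose coefficients are polynomials in $t$, $q_j$, $q_j'$.
\end{thm}

The matrix $M$ comes from the explicit equations of Proposition~\ref{system} by a finite elimination. In the classical cases the answer has a closed form. Consider the Clifford algebra with generators $\gamma_1,\dots,\gamma_k$ and relations $\gamma_j^2=\sigma_j$, $\gamma_j\gamma_l=-\gamma_l\gamma_j$ for $j\ne l$. Let $\gamma_S$ be the product of the $\gamma_j$, $j\in S$, in increasing order of $j$. Define $v(t,\sigma)=\sum_Sv_S(t,\sigma)\gamma_S$ by
\begin{equation}\label{cliff}
v'=-\frac12\Bigl(\sum_jq_j\gamma_j\Bigr)v,\qquad v(\infty)=1 .
\end{equation}

\begin{thm}\label{classical}
Let $\tilde\sigma_j=s_{j+1}^2-s_j^2$. Then
\begin{align}
G_4(x,\sigma)&=G_2(x,\sigma)^{1/2}\,v_\emptyset(0,\sigma),&&s\in[0,1]^k,\label{gse}\\
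G_1(x,\sigma)&=G_2(x,\tilde\sigma)^{1/2}\sum_Sv_S(0,\tilde\sigma)\prod_{j\in S}(-\sigma_j),&&s\in[-1,1]^k.\label{goe}
\end{align}
\end{thm}

At the point $s=0$ used in \eqref{joint} we have $\sigma=(0,\dots,0,1)$. There $q_k$ is a translate of the Hastings--McLeod function, while the other $q_j$ and all derivatives in $s$ solve linear equations. So no further nonlinear transcendent enters any of these joint laws.

The proof of Theorem~\ref{main} uses the average of the $(-r)^{th}$ power of the characteristic polynomial. This average satisfies a second order equation of the type introduced by Belavin, Polyakov and Zamolodchikov \cite{BPZ}. For integer $r$ it is also, up to poles at the thresholds, the Cauchy transform of a weighted polynomial. This connects it with $\beta=2$, in the manner of \cite{FIK}. The idea was suggested by the doublet fields of the $(1,r)$ conformal field theories (see \cite{FFT}), but no result of that theory is used.

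We do not treat odd $\beta\ge3$ or non-integer $\beta$. One may expect an analogue of Theorem~\ref{main} for every rational $\beta$, but we have not proved one.

\chapter{Preliminaries}

\section{Averages of characteristic polynomials}

Put $\delta=n^{-1/3}$. In the edge variable the weight $e^{-\ell^2}$ becomes
\[
W(y)=\exp\bigl[-\tfrac\delta2(y+2\delta^{-2})^2\bigr].
\]
With $\Delta(y)=\prod_{i<j}(y_i-y_j)$, let
\[
Z_N[f]=\frac1{N!}\int_{\R^N}\Delta(y)^{2r}\prod_if(y_i)W(y_i)\,dy .
\]
Limits are taken as $n\to\infty$ through multiples of $r$, with $N-n/r$ fixed. Our normalizing constants are
\[
\kappa_j=\sqrt{2\pi\delta}\;e^{-n/2}\,\delta^{-rj},\qquad \mu_{N,m}=Z_N[1]\prod_{i=1}^m\kappa_{2N+i}.
\]
Mehta's integral \cite{Me} gives $Z_N[1]/Z_{N-1}[1]=\sqrt{2\pi/\delta}\;\delta^{-r(N-1)}(rN-1)!/(r-1)!$. By Stirling's formula,
\begin{equation}\label{mu}
\mu_{N-1,m+2}\sim(r-1)!\,\mu_{N,m}.
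\end{equation}
For $u\in\mathbb C^{rm}$ define
\begin{equation}\label{AN}
\cA_N(u)=\mu_{N,m}^{-1}\prod_bW(u_b)^{1/2r}\;Z_N\Bigl[\prod_b(u_b-\cdot)\Bigr].
\end{equation}
The limit in the next lemma is the multivariate Airy function of Desrosiers and Liu \cite{DL}. We include a proof because we need the bounds.

\begin{lemma}\label{moments}
$\cA_N$ converges locally uniformly to an entire function $\cA$ that does not depend on $N-n/r$. On each region $\re u_b\ge-L$, $|\im u_b|\le L$ there is a constant $C$ such that, for all large $n$ and all $c\ge1$,
\[
|\cA_N(u)|\le C\exp\Bigl[-\frac1{4r}\sum_b\re u_b\Bigr],\qquad
|\cA(u)|\le C\exp\Bigl[\frac1r\sum_b\Bigl(\frac{c^3}3-c\re u_b\Bigr)\Bigr].
\]
\end{lemma}

\begin{proof}
We use the duality formula (\cite{BF,De}; see also \cite{DL})
\[
\E\prod_{b,i}(a_b-\ell_i)=C_{r,m}\,e^{\sum a_b^2/r}\int_{(i\R)^{rm}}\prod_bv_b^Ne^{v_b^2/r}\;J(-2v/r,a)\,|\Delta(v)|^{2/r}\,|dv| .
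\]
Here $C_{r,m}$ does not depend on $N$, and $J={}_0\mathcal F_0^{(r)}$ is the multivariate Bessel function. It is entire and symmetric in its two arguments, with $J(cv,a)=J(v,ca)$ and $J(v+c,a)=e^{c\sum a_b}J(v,a)$ for scalar $c$ \cite{DL}. For real $y$ one has $|J(iy,a)|\le e^{|y|\,|\im a|}$ \cite{Ro}.

Substitute $a=\sqrt{2n}+\sqrt{\delta/2}\,u$ and $v=\sqrt{n/2}\,(1+\delta\eta)$. Shift all the contours together, by Cauchy's theorem in the variable $\sum\eta_b$. The resulting powers of $\delta$ and $e^{-n}$ are exactly those in $\prod_i\kappa_{2N+i}$, so that
\[
\cA_N(u)=C'_{r,m}\,e^{\delta\sum u_b^2/4r}\int_{(c+i\R)^{rm}}\prod_b\Bigl[(1+\delta\eta_b)^Ne^{(\eta_b^2/2\delta-\eta_b/\delta^2)/r}\Bigr]J(-\eta/r,u)\,|\Delta(\eta)|^{2/r}\,|d\eta| .
\]
The bracket tends to $e^{\eta_b^3/3r}$. For $\eta_b=c+iy$, $c\ge1$ and large $n$, its modulus is at most $(1+\delta c)^{N-n/r}e^{(\tau(c)-y^2/2)/r}$, where
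\[
\tau(c)=n\bigl(\log(1+\delta c)-\delta c+\tfrac12\delta^2c^2\bigr)\le\min\bigl(c^3/3,\;c^2/2\delta\bigr).
\]
This proves the convergence and the bound on $\cA$.

Taking $c=1$ gives $|\cA_N|\le Ce^{-\sum\re u_b/3r}$ when all $\re u_b\le2/\delta$. Taking $c=\delta\xi$ gives the same bound when all $\re u_b$ equal one number $\xi>2/\delta$. H\"older's inequality bounds a general $\cA_N(u)$ by values at points of $\mathbb C^{2rm}$ consisting of $rm$ copies each of $u_b$ and $\bar u_b$. It yields $|\cA_N(u)|\le C\delta^{-rm^2/2}e^{-\sum\re u_b/3r}$. If some $\re u_b>2/\delta$, the power of $\delta$ is absorbed on replacing $3r$ by $4r$.
\end{proof}

Let $\cV_m$ be the space of polynomials of degree less than $m$ multiplied by $W^{1/2}$, and let $K_m$ be the orthogonal projection of $L^2(\R)$ onto it. Put
\[
\varphi_{m,j}(y)=\frac{e^{\delta y^2/4}}{2\pi i}\int_{1+i\R}\eta^j(1+\delta\eta)^me^{\eta^2/2\delta-\eta/\delta^2-y\eta}\,d\eta .
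\]
Then $\varphi_{m,0}$ is a multiple of the $m^{th}$ Hermite function, and $\varphi_{m,0},\dots,\varphi_{m,d}$ span the orthogonal complement of $\cV_m$ in $\cV_{m+d+1}$. Evaluating the Gaussian integral gives
\begin{equation}\label{lead}
W^{-1/2}\varphi_{m,j}=\sqrt{\delta/2\pi}\;e^{n/2}\,\delta^{2m+j}\,y^{m+j}+\text{lower powers}.
\end{equation}
For fixed $m-n$, the proof above shows that $\varphi_{m,j}\to(-\partial)^j\Ai$, with the bound $Ce^{-\re y/4}$. By the Christoffel--Darboux formula, the classical convergence of $K_m$ to the Airy kernel
\[
K(z,y)=\frac{\Ai(z)\Ai'(y)-\Ai'(z)\Ai(y)}{z-y}=\int_0^\infty\Ai(z+u)\Ai(y+u)\,du
\]
holds with the bound $Ce^{-\re(z+y)/4}$.

\section{Series for the generating function}

Until Section~\ref{sec:bc} we treat the limiting averages as formal power series in $\sigma$. Convergence means convergence of each coefficient, locally uniformly in the other variables. These variables, including $x$, may be complex, so derivatives converge as well.

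Let $\cA_N^\chi$ be \eqref{AN} with an additional factor $\tc$ inside $Z_N$. Expand $\prod(1-\chi(y_i))$, and write $y^{(p)}$ for $p$ copies of each entry of $y$. Lemma~\ref{moments} and \eqref{mu} show that $\cA_N^\chi$ converges to
\begin{equation}\label{series}
\cA^\chi(u)=\sum_{i\ge0}\frac{(-(r-1)!)^i}{i!}\int_{\R^i}\Delta(y)^{2r}\prod_a\chi(y_a)\prod_{a,b}(u_b-y_a)\;\cA(u,y^{(2r)})\,dy .
\end{equation}
Each coefficient of $\cA^\chi_N$ decays exponentially as $\re u_b\to\infty$, uniformly in $n$. Our unknowns are the $2^k$ series
\[
\Phi_S(x)=\cA^\chi\bigl(x_S^{(r)}\bigr),\qquad x_S=(x_j)_{j\in S},
\]
whose finite $N$ versions we call $\Phi_S^N$. Take $c=\sqrt t$ in Lemma~\ref{moments} and use Cauchy's estimates. Every coefficient of degree $i$ in any derivative $\partial^\alpha\Phi_S(x+t)$ is then
\begin{equation}\label{tail}
O\Bigl(\exp\bigl[-\tfrac23(|S|+2i)\,t^{3/2}+C\sqrt t\,\bigr]\Bigr),\qquad t\to\infty .
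\end{equation}
The constant term of $\Phi_\emptyset$ is $1$, and $\Phi_\emptyset$ is the limit of the finite $N$ generating functions.

\begin{lemma}\label{ident}
Let $\beta$ be even or $1$. Suppose that the finite $N$ generating functions converge as formal series, and that for a given $x$ the limit series converges near $\sigma=0$. Then $G_\beta(x,\cdot)$ is analytic in a polydisc $|s_j|<1+\eta$, and that series is its Taylor series at $\sigma=0$.
\end{lemma}

\begin{proof}
Up to constants, the coefficients are factorial moment measures of products of the half-lines $(x_j,\infty)$. Hence the numbers of points in these half-lines have bounded moments of every order. The limit of their means is continuous in $x$, so almost surely no $\hat\ell_i$ equals an $x_j$. By \cite{RRV} and uniform integrability, the limiting coefficients are the factorial moments of the process $\{\hat\ell_i\}$. At $\sigma=(0,\dots,0,-\eta)$ all terms are nonnegative, and we get $\E(1+\eta)^{\#\{i:\hat\ell_i>x_k\}}<\infty$ for small $\eta>0$. Both assertions follow by dominated convergence.
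\end{proof}

\chapter{The joint distribution in the GUE}\label{ch:gue}

\section{The Fredholm determinant and its differential equations}

We recall what we need from \cite{TW1,TW2,CD}. One has $G_2=D:=\det(I-K\chi)$. For $s\in[0,1]^k$ this is positive, being at least the probability that $\hat\ell_1\le x_k$. Wherever $D\ne0$, set
\[
\psi=(I-K\chi)^{-1}\Ai,\qquad R=(I-K\chi)^{-1}K .
\]
The function $\psi(z)$ and the symmetric kernel $R(z,y)$ are entire in $z,y$ and analytic in $x,\sigma$. Write $\partial_j=\partial/\partial x_j$ and $\cD=\sum_j\partial_j$. A dot denotes the derivative under simultaneous translation of $z$, $y$ and all the $x_j$. Put $q_j=\psi(x_j)$ and $p_j=\dot\psi(x_j)=\cD q_j$.

Differentiating $\chi$ gives
\[
\partial_j\log D=\sigma_jR(x_j,x_j),\qquad \partial_j\psi(z)=-\sigma_jq_jR(z,x_j).
\]
Since $\dot K=-\Ai\otimes\Ai$, we have $\dot R=-\psi\otimes\psi$ and $\dot\psi=(I-K\chi)^{-1}\Ai'-(\cD\log D)\psi$. Commuting with multiplication by $z$ then gives
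\begin{equation}\label{R}
R(z,y)=\frac{\psi(z)\dot\psi(y)-\dot\psi(z)\psi(y)}{z-y}.
\end{equation}
Applying the dot to \eqref{R} shows that $\ddot\psi/\psi-z$ does not depend on $z$. Its value is found from $\psi/\Ai=1+(\cD\log D)z^{-1/2}+\cdots$ as $z\to+\infty$, and the result is $\ddot\psi=(z+2\sum\sigma_lq_l^2)\psi$.

Evaluated at $x+t$, the $q_j$ and $p_j$ are therefore the functions $q_j(t)$ and $q_j'(t)$ of \eqref{cPII}. The Neumann series gives, uniformly for bounded complex $\sigma$,
\begin{equation}\label{qtail}
q_j(t),\ q_j'(t)=O\bigl(e^{-\frac23t^{3/2}+C\sqrt t}\bigr),\qquad D(x+t)\to1 .
\end{equation}
The formulas above also yield $\partial_j\dot\psi=\sigma_j\bigl(q_j^2\psi-p_jR(z,x_j)\bigr)$ and
\begin{equation}\label{lax}
\partial_z\psi=\dot\psi+\sum_j\sigma_jq_jR(z,x_j),\qquad
\partial_z\dot\psi=\Bigl(z+\sum_j\sigma_jq_j^2\Bigr)\psi+\sum_j\sigma_jp_jR(z,x_j).
\end{equation}

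\section{Local expansions}

Let $\cR_0=\mathbb Q[x_j,(x_i-x_j)^{-1}]$ and $\cR=\cR_0[\sigma_j,q_j,p_j]$. Let $\cI\subset\cR$ be the ideal generated by all the $q_j$ and $p_j$. Put $\fa(z)=(2\sqrt\pi)^{-1}z^{-1/4}e^{-\frac23z^{3/2}}$.

\begin{lemma}\label{ring}
\begin{enumerate}
\item[(a)] Each $\partial_j$ preserves $\cR$ and the powers of $\cI$.
\item[(b)] The Taylor coefficients of $\psi$ and $\dot\psi$ at $x_l$ lie in $\cI$. Those of $R$ at $(x_l,x_j)$ lie in $\cI^2$.
\item[(c)] As $z\to+\infty$, $\psi/\fa=1+\cdots$ and $\dot\psi/\fa=-z^{1/2}+\cdots$ have complete asymptotic expansions in powers of $z^{-1/2}$. These may be differentiated in $z$ and $x$, and their coefficients lie in $\cR$.
\item[(d)] $(I-K\chi)^{-1}(-\partial)^i\Ai=A\psi+B\dot\psi$ for some polynomials $A,B$ in $z$, and this function is asymptotic to $z^{i/2}\fa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The formulas above express $\partial_jq_l$ and $\partial_jp_l$ for $j\ne l$, and also $\cD q_l$ and $\cD p_l$, as elements of $\cI$. Now use $\partial_l=\cD-\sum_{j\ne l}\partial_j$.

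(b) By \eqref{R}, \eqref{lax} is a linear system for $(\psi,\dot\psi)$ with a simple pole at $x_l$. Its residue $A_l$ satisfies $A_l^2=0$. The $i^{th}$ Taylor coefficient is found from earlier ones by applying $(i-A_l)^{-1}=i^{-1}+i^{-2}A_l$, starting from $(q_l,p_l)$. The claim for $R$ follows from \eqref{R}.

(c) In the equation $g=g_0+K\chi g$ insert
\[
K(z,y)=\sum_{i<m}\frac{y^i}{z^{i+1}}\bigl(\Ai(z)\Ai'(y)-\Ai'(z)\Ai(y)\bigr)+\frac{y^m}{z^m}K(z,y),
\]
and use $|\partial_z^aK(z,y)|\le Cz^{a/2}\Ai(z)e^{-y}$ for large $z$. This gives the expansions and shows that $g-g_0=O(z^{-1/2}\fa)$. The Riccati equation implied by \eqref{lax} determines the coefficients of $\dot\psi/\psi$ recursively as elements of $\cR$. The first equation in \eqref{lax} then does the same for $\psi/\fa$.

(d) Each derivative of $\Ai$ is a polynomial combination of $\Ai$ and $\Ai'$. By \eqref{R}, the commutator of $(I-K\chi)^{-1}=I+R\chi$ with $z$ has its range in the span of $\psi,\dot\psi$. This gives the stated form, and the asymptotics follow as in (c).
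\end{proof}

\chapter{The joint distribution for even $\beta$}

\section{A closed system of equations}

Fix $r\ge2$. For $S\subset\{1,\dots,k\}$ let $\omega=\omega_S(z)=\prod_{j\in S}(z-x_j)$, $d=(r-2)|S|$, and
\[
\cL_S=\partial_z^2+(2-r)\frac{\omega'}{\omega}\,\partial_z+(1-r)\frac{\omega''}{\omega}-z-r\sum_{j=1}^k\frac{\partial_j}{z-x_j}.
\]
The equations for the $\Phi_S$ are written in terms of local series solutions of $\cL_S$.

\emph{At $x_l$.} Let $m=1$ if $l\in S$, and $m=r-1$ otherwise. In the coordinates $\zeta=z-x_l$ and $x$, the derivative $\partial_l$ is replaced by $\partial_l-\partial_\zeta$, and
\[
\cL_S=\partial_\zeta^2+\frac{(m+1)\partial_\zeta-r\partial_l}{\zeta}-x_l-\zeta+a(\zeta)\partial_\zeta+\frac{b(\zeta)}\zeta-r\sum_{j\ne l}\frac{\partial_j}{\zeta+x_l-x_j}.
\]
Here $a,b$ are power series over $\mathbb Q[(x_l-x_j)^{-1}]$. A solution of the form $\sum_{i\ge-m}h_i\zeta^i+\log\zeta\sum_{i\ge0}\pi_i\zeta^i$ must satisfy
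\begin{equation}\label{frob}
\begin{aligned}
i(i+m)h_i&=r\partial_lh_{i-1}+x_lh_{i-2}+\cdots&&(-m<i<0),\\
m\pi_0&=r\partial_lh_{-1}+x_lh_{-2}+\cdots,\\
i(i+m)\pi_i&=r\partial_l\pi_{i-1}+x_l\pi_{i-2}+\cdots&&(i>0).
\end{aligned}
\end{equation}
The omitted terms are read off from $\cL_S$. They are earlier coefficients, or first derivatives of coefficients at least two steps back, multiplied by functions of the differences $x_l-x_j$.

Thus each $h_i$ with $i<0$, and each $\pi_i$, is obtained from $h_{-m}$ by a differential operator over $\cR_0$. Its order is $m+i$, and its principal part is a nonzero rational multiple of $\partial_l^{m+i}$. Let $h_{S,l}(z)=\sum_{i<0}h_i\zeta^i$ and $\pi_{S,l}(z)=\sum_i\pi_i\zeta^i$ be the series obtained from
\begin{equation}\label{g}
h_{-m}=g_{S,l}:=\begin{cases}(-1)^{r|S|}\,\Phi_{S\setminus l}/\omega_S'(x_l),&l\in S,\\[2pt](r-2)!\;\omega_S(x_l)^{r-1}\,\Phi_{S\cup l},&l\notin S.\end{cases}
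\end{equation}
For $l\in S$ the middle line of \eqref{frob} reads, in full,
\begin{equation}\label{pi0}
\pi_{S,l}(x_l)=r\Bigl(\partial_l+\sum_{j\in S\setminus l}\frac1{x_l-x_j}\Bigr)g_{S,l}=\frac{(-1)^{r|S|}\,r\,\partial_l\Phi_{S\setminus l}}{\omega_S'(x_l)} .
\end{equation}

\emph{At infinity.} There is a unique formal solution $e_S=\fa(z)z^{d/2}\sum_{i\ge0}e_iz^{-i/2}$ with $e_0=\Phi_S$. Indeed the recursion is $ie_i=r\cD e_{i-1}+\cdots$, and it gives $e_i$ as an operator over $\mathbb Q[x]$ of order at most $i$ applied to $\Phi_S$. By Lemma~\ref{ring}(c) there are unique polynomials $A_S,B_S$ in $z$ with
\[
A_S\psi+B_S\dot\psi=e_S+O(z^{-1/2}\fa).
\]
Their coefficients are $\cR$--linear combinations of derivatives of $\Phi_S$ of order at most $d$. Finally set
\begin{equation}\label{P}
P_S(z)=A_S\psi+B_S\dot\psi-\sum_{l\in S}\Res_{y=x_l}R(z,y)h_{S,l}(y)-\sum_{l\notin S}\sigma_l\Res_{y=x_l}R(z,y)h_{S,l}(y).
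\end{equation}

\begin{prop}\label{system}
For all $S$ and $l$, as power series in $z-x_l$,
\begin{equation}\label{eqs}
\pi_{S,l}=-\sigma_lP_S\quad(l\in S),\qquad\qquad \pi_{S,l}=-P_S\quad(l\notin S).
\end{equation}
\end{prop}

The proof occupies the next two sections.

\section{An inverse moment as a Cauchy transform}

Let $\iota(y)=\prod_{j\in S}(x_j-y)^r$ and, for $\im z>0$,
\[
X(z)=Z_N\bigl[\tc\,\iota\,(z-\cdot)^{-r}\bigr].
\]
Expand $\prod_i(z-y_i)^{-r}$ in partial fractions and use the symmetry of the integrand. This gives
\[
X(z)=\sum_{a=0}^{r-1}\int\frac{(\tc\,\iota\,W\,\Xi_a)(y)}{(z-y)^{r-a}}\,dy .
\]
Here $\Xi_a(y)$ is the integral, against the measure defining $Z_{N-1}[\tc\iota]$, of the $a^{th}$ Taylor coefficient at $z=y$ of $\prod_{i<N}(y-y_i)^{2r}(z-y_i)^{-r}$. Because $a<r$, that coefficient is a \emph{polynomial}, of degree at most $r(N-1)-a$ in $y$. In particular $\Xi_0(y)=Z_{N-1}[\tc\iota(y-\cdot)^r]$.

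Integrate by parts until each denominator is $z-y$. We obtain
\begin{equation}\label{cauchy}
X(z)=\int\frac{(\tc Wp)(y)}{z-y}\,dy+\text{boundary terms},\qquad
Wp=\sum_{a=0}^{r-1}\frac{(-\partial)^{r-1-a}(\iota W\Xi_a)}{(r-1-a)!}.
\end{equation}
Since $\iota$ vanishes to order $r$ at $x_l$ for $l\in S$, these points give no boundary terms, and the polynomial $p$ is divisible by $\omega$. For $l\notin S$ the boundary terms form a polar part at $x_l$ with leading term $\sigma_l(\iota W\Xi_0)(x_l)(z-x_l)^{1-r}/(r-1)$. The leading term of $p$ comes from $a=0$ and is
\begin{equation}\label{leadp}
\frac{(-1)^{r|S|}\,\delta^{r-1}}{(r-1)!}\,Z_{N-1}[\tc\iota]\;y^{r(N+|S|)-1}.
\end{equation}

Normalize by setting
\[
H=c\,\frac{W^{-1/2}X}{\omega},\qquad P^N=c\,\frac{W^{1/2}p}{\omega},\qquad
c=\frac{(-1)^{r|S|}(r-1)!}{\mu_{N-1,|S|+1}}\prod_{j\in S}W(x_j)^{1/2}.
\]
Then
\begin{equation}\label{H}
W(z)^{1/2}H(z)=\int\frac{(\tc W^{1/2}P^N)(y)}{z-y}\,dy+\rho(z),
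\end{equation}
where $\rho$ is rational, vanishes at infinity, and has poles only at the $x_l$, of order at most the corresponding $m$. Near $x_l$ we therefore have
\begin{equation}\label{local}
H=h_l^N-\sigma_lP^N\log(z-x_l)+\text{a holomorphic function},
\end{equation}
with $h_l^N$ a polar part. For $l\notin S$ the coefficient of $(z-x_l)^{-m}$ is $\sigma_l(r-2)!\,\omega(x_l)^{r-1}\Phi^{N-1}_{S\cup l}$, which tends to $\sigma_lg_{S,l}$. For $l\in S$, let $z\to x_l$ vertically. By dominated convergence the factors $(x_l-\cdot)^r$ and $(z-\cdot)^{-r}$ cancel in $X$. By \eqref{mu}, the coefficient of $(z-x_l)^{-1}$ then tends to $g_{S,l}$.

Next we find a differential equation for $H$. Let $F$ be the integrand of $X$, and integrate $\sum_i\partial_{y_i}\bigl(F/(z-y_i)\bigr)$. Put $T_a=\sum_i(z-y_i)^{-a}$. The Vandermonde factor and the powers of $z-y_i$ contribute $(rT_1^2+T_2)F=\partial_z^2F/r$. The weight contributes $\bigl(\delta N-(2/\delta+\delta z)T_1\bigr)F$. The jump of $\tc$ at $x_j$, $j\notin S$, contributes $-\partial_jX/(z-x_j)$ to the integral. For $j\in S$ we use
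\[
\frac r{(y-x_j)(z-y)}=\frac1{z-x_j}\Bigl(\frac r{y-x_j}+\frac r{z-y}\Bigr).
\]
The result is
\[
X''+\Bigl(\frac2\delta+\delta z\Bigr)X'+r\delta NX=r\sum_j\frac{\partial_jX+\mathbf 1_{j\in S}X'}{z-x_j}.
\]
In terms of $H$ this says
\begin{equation}\label{bpz}
\cL_SH=\Bigl[\frac{\delta^2z^2}4+\delta\Bigl(n-rN+\frac{1-r|S|}2\Bigr)\Bigr]H .
\end{equation}

\section{Edge scaling}

We first show that $P^N$ converges. Let $f(u)=W(u)^{1/2r}\prod_{i<N}(u-y_i)$. By \eqref{cauchy}, $W^{1/2}p(z)$ is the integral, against the measure defining $Z_{N-1}[\tc\iota]$, of
\[
-\Res_{y=z}\ (z-y)^{-r}\,\iota(y)\,f(y)^{2r}f(z)^{-r}.
\]
At most $r-1$ derivatives fall on $f^{2r}$. So the residue is a homogeneous differential polynomial of degree $r$ in $f$, with polynomial coefficients that do not depend on $n$. It follows that $\omega P^N$ is a fixed differential operator applied to $\cA^\chi_{N-1}(u_1,\dots,u_r,x_S^{(r)})$ at $u_1=\dots=u_r=z$. Hence $P^N$ converges to a series $P$ with entire coefficients, with uniform exponential decay as $z\to+\infty$.

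The bracket in \eqref{bpz} tends to zero. Insert \eqref{local} in \eqref{bpz}; the resulting recursions tend to \eqref{frob}. Therefore $h_l^N$ tends to $h_{S,l}$ for $l\in S$, and to $\sigma_lh_{S,l}$ for $l\notin S$. Comparing the coefficients of the logarithm, and cancelling $\sigma_l$ when $l\notin S$, we get \eqref{eqs} with $P$ in place of $P_S$. The same comparison gives $\cL_SP=0$. It remains to prove that $P=P_S$.

As $z\to i\infty$, the left side of \eqref{H} is $O(z^{-m_0-1})$ with $m_0=rN+|S|-1$. Thus every polynomial $g$ of degree less than $m_0$ satisfies
\[
\int\tc\,W^{1/2}P^Ng+\sum_l\Res_{x_l}\rho\,g=0 .
\]
Take $g=W^{-1/2}K_{m_0}(z,\cdot)$. Since $P^N\in\cV_{m_0+d+1}$, we find
\[
(I-K_{m_0}\chi)P^N=\sum_{i=0}^dc_i\,\varphi_{m_0,i}-\sum_l\Res_{y=x_l}K_{m_0}(\cdot,y)\,h_l^N(y)
\]
for some $c_i$ independent of $z$. By \eqref{leadp}, the leading coefficient of $W^{-1/2}P^N$ is $\delta^{r-1}\Phi_S^{N-1}/\kappa_{2N+|S|-1}$. As $2m_0+d=r(2N+|S|)-2$, formula \eqref{lead} gives exactly $c_d=\Phi_S^{N-1}$.

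All other terms in the last display converge, and the limits $(-\partial)^i\Ai$ are linearly independent. So every $c_i$ converges. Pass to the limit and apply $(I-K\chi)^{-1}$. By Lemma~\ref{ring}(d), $P$ has the form \eqref{P} with some polynomials $A,B$ in place of $A_S,B_S$, and the residue terms are $O(z^{-1/2}\fa)$. The asymptotic series of $P$ begins with $\Phi_Sz^{d/2}\fa$ and is annihilated by $\cL_S$, so it equals $e_S$. Hence $A=A_S$ and $B=B_S$. This proves Proposition~\ref{system}.\qed

\section{Reduction to ordinary differential equations}

Call $\partial^\alpha\Phi_T$ a \emph{jet of type $T$}. A linear combination of jets is \emph{$T$--free} if it contains only jets of type $T$, with coefficients in $\cR_0$. It is \emph{$T$--small} if the coefficient of each jet of type $T'$ lies in $\cI^{\max(1,|T|-|T'|)}$. Both classes are stable under the $\partial_j$. A $T$--small combination stays $T$--small when a jet of type $T'$ in it is replaced by the sum of a $T'$--free and a $T'$--small combination.

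By Lemma~\ref{ring}(b), each Taylor coefficient of $P_S$ at $x_l$ involves jets of type $S$ with coefficients in $\cI$, and jets of types $S\setminus j$ and $S\cup j$ with coefficients in $\cI^2$. All have order at most $(r-2)k$. Let $b_{T,l}=r-1$ for $l\in T$, and $b_{T,l}=1$ otherwise. The factors in \eqref{g} are units of $\cR_0$. So \eqref{eqs} gives, for all $T$, $l$ and $b\ge b_{T,l}$,
\begin{equation}\label{monic}
\partial_l^b\Phi_T=\bigl(\text{$T$--free, of order}<b\bigr)+\bigl(\text{$T$--small, of order}\le(r-2)k\bigr).
\end{equation}

We use this twice. First take $b=\nu:=(r-2)k+1$, and let $\Gamma$ be the finite vector of all jets with $\max_j\alpha_j<\nu$. Both terms on the right of \eqref{monic} now have lower order than the left side. By induction on the order, every jet of type $T$ is the sum of a $T$--free and a $T$--small combination of entries of $\Gamma$. In particular
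\begin{equation}\label{big}
\cD\Gamma=\widetilde M\,\Gamma,\qquad\text{with $\widetilde M$ a matrix over }\cR .
\end{equation}

Next take $b=b_{T,l}$, and let $\Psi=(\partial^\alpha\Phi_S)_{(S,\alpha)\in\mathcal B}$, which is part of $\Gamma$. Induction on the order, applied to the free terms only, writes every jet of type $T$ as a $T$--free combination of entries of $\Psi$ plus a $T$--small combination of jets. Express the latter through $\Gamma$ by the first step. In this way
\[
\Gamma=E\Psi+Q\Gamma,\qquad \cD\Psi=M_0\Psi+Q_1\Gamma ,
\]
where the rows of $E,M_0$ are free and the rows of $Q,Q_1$ are small. We define
\begin{equation}\label{Mdef}
M=M_0+Q_1(I-Q)^{-1}E .
\end{equation}

\begin{lemma}\label{free}
The matrix $M_0$ is block diagonal with respect to $S$, and its block for $S=\emptyset$ is zero. Evaluate the block for $S$ at $x+t$ and conjugate it by $\operatorname{diag}(t^{-|\alpha|/2})$. The result is $\sqrt t\,C_S+O(1)$, where $C_S$ is diagonalizable with real eigenvalues of modulus at most $|S|(r-2)/r$.
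\end{lemma}

\begin{proof}
The first assertion follows from the construction and \eqref{pi0}. At $x+t$, the elements of $\cR_0$ become polynomials in $t$. Give $t$ weight $2$ and each $\partial_j$ weight $1$. Differentiating a coefficient does not raise its weight, and the omitted terms in \eqref{frob} have lower weight than the displayed ones. So the operator $h_{-m}\mapsto\pi_0$ has weight $m$. Its top part is found by dropping the omitted terms and replacing $\partial_l,x_l$ by constants $\xi,t$.

The resulting polynomial has degree $m$ in $\xi$. It vanishes whenever $\zeta h''+(m+1)h'=(r\xi+t\zeta)h$ has a Laurent series solution beginning with $\zeta^{-m}$. With $h=\zeta^{-m}e^{-\sqrt t\zeta}g$ this equation becomes
\[
\zeta g''+(1-m-2\sqrt t\,\zeta)g'+\bigl((m-1)\sqrt t-r\xi\bigr)g=0 .
\]
It has a polynomial solution with $g(0)=1$ when $r\xi=(m-1-2i)\sqrt t$, $0\le i<m$. These are therefore all the roots.

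The free reduction thus never raises the weight. In top weight it is reduction modulo $\prod_{i=0}^{r-2}\bigl(r\xi_l-(r-2-2i)\sqrt t\bigr)$ for $l\in S$, and modulo $\xi_l$ for $l\notin S$. Hence $C_S$ represents multiplication by $\sum_l\xi_l$ in the quotient ring at $t=1$. The roots are simple, and the lemma follows.
\end{proof}

\section{Boundary conditions}\label{sec:bc}

We now complete the proof of Theorem~\ref{main}. Fix $x$, and let $\sigma$ range over a large complex ball. Let $\theta=1-1/r$ and
\[
V_{S,\alpha}(t)=t^{-|\alpha|/2}\exp\bigl[\tfrac23\theta|S|t^{3/2}\bigr]\,\Psi_{S,\alpha}(t).
\]
For every integer $j$ we have $\max(1,j)-\theta j\ge1/r$. By \eqref{qtail}, conjugation by the exponential weights therefore turns $Q$ and $Q_1$ into matrices of size $O(e^{-t^{3/2}/2r})$. It leaves $E$ unchanged. In particular $I-Q$ is invertible for large $t$, and \eqref{ode} becomes
\[
V'=(\Lambda+\mathcal E)V,\qquad \mathcal E(t,\sigma)=O\bigl(e^{-t^{3/2}/3r}\bigr).
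\]
Here $\mathcal E$ is analytic in $\sigma$. The matrix $\Lambda$ is independent of $\sigma$ and block diagonal, with $\Lambda_\emptyset=0$ and $\Lambda_S=\sqrt t\,(\theta|S|+C_S)+O(1)$.

By Lemma~\ref{free}, the eigenvalues of $\theta|S|+C_S$ are at least $|S|/r$. In a basis diagonalizing $C_S$, solutions of $V'=\Lambda_SV$ with $S\ne\emptyset$ satisfy $(|V|^2)'\ge c\sqrt t\,|V|^2$ for large $t$, with $c>0$. So the propagator $\mathcal U(t,\tau)$ of $\Lambda$ is bounded for $t_0\le t\le\tau$, and its blocks with $S\neq\emptyset$ tend to zero as $\tau\to\infty$. Consequently the bounded solutions with $V_\emptyset\to1$ are exactly the bounded solutions of
\begin{equation}\label{volt}
V(t)=\mathbf e_\emptyset-\int_t^\infty\mathcal U(t,\tau)\,\mathcal E(\tau,\sigma)\,V(\tau)\,d\tau ,
\end{equation}
where $\mathbf e_\emptyset$ is the coordinate vector. For large $t_0$ this is a contraction. Its unique solution is analytic in $\sigma$ and differs from $\mathbf e_\emptyset$ by $O(e^{-t^{3/2}/3r})$. This proves existence and uniqueness for \eqref{ode}--\eqref{bc}.

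The formal vector $(\partial^\alpha\Phi_S(x+t))$ satisfies \eqref{ode} coefficient by coefficient. By \eqref{tail} its coefficients also satisfy the boundary conditions, and hence \eqref{volt}. Induction on the degree in $\sigma$, with the same contraction at each step, shows that it is the Taylor series of the solution just found.

Now fix any real $t_1$. The set of $\sigma$ in the ball with $D(x+t)\ne0$ for all $t\ge t_1$ is open. It contains the convex set $\{s\in[0,1]^k\}$, and hence $\sigma=0$. On this open set the linear system \eqref{big} continues $\Gamma=(I-Q)^{-1}E\Psi$ down to $t_1$, analytically in $t$ and $\sigma$. The formal jets solve the same system with the same data at $t_0$, so they remain the Taylor series of $\Gamma$.

In particular $\Phi_\emptyset(x+t_1)$ converges near $\sigma=0$, with sum $\Psi_\emptyset(t_1)$. Lemma~\ref{ident} and the identity theorem give $G_\beta(x+t_1,\sigma)=\Psi_\emptyset(t_1)$ for all $s\in[0,1]^k$.

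Finally, by \eqref{ode}, all derivatives of $\Psi_\emptyset$ lie in the span of the $r^k$ components of $\Psi$ over the field of functions $\mathbb C(t,q_j,q_j')$. Any $r^k+1$ of them are dependent, which gives the scalar equation.\qed

\chapter{The joint distribution in the GSE and the GOE}

\section{The symplectic ensemble}

Let $r=2$. Then $m=1$ at every point, $d=0$, $A_S=\Phi_S$ and $B_S=0$. Put $\widehat\Phi=\sum_S\Delta(x_S)\Phi_S\gamma_S$. The sign of $\prod_{j\in S\setminus l}(x_l-x_j)$ is the sign produced by moving $\gamma_l$ to its place in $\gamma_{S\cup l}$. Therefore
\[
(\gamma_l\widehat\Phi)_S=\begin{cases}\Delta(x_S)\,g_{S,l},&l\in S,\\ \sigma_l\,\Delta(x_S)\,g_{S,l},&l\notin S,\end{cases}
\]
and \eqref{P} becomes
\[
\sum_S\Delta(x_S)P_S(z)\gamma_S=\Bigl(\psi(z)-\sum_jR(z,x_j)\gamma_j\Bigr)\widehat\Phi .
\]
We have $\pi_{S,l}(x_l)=2\partial_lg_{S,l}$ for $l\notin S$, and \eqref{pi0} for $l\in S$. So \eqref{eqs} at $z=x_l$ reads
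\[
2\gamma_l\,\partial_l\widehat\Phi=-\sigma_l\Bigl(q_l-\sum_jR(x_l,x_j)\gamma_j\Bigr)\widehat\Phi .
\]
Multiply by $\gamma_l$, cancel $\sigma_l$, and sum over $l$. The terms with $j\ne l$ cancel because $R$ is symmetric. What remains is
\[
2\,\cD\widehat\Phi=\Bigl(\cD\log D-\sum_lq_l\gamma_l\Bigr)\widehat\Phi .
\]
By \eqref{tail}, $\widehat\Phi(x+t)\to1$. Comparison with \eqref{cliff} gives
\begin{equation}\label{phihat}
\Delta(x_S)\,\Phi_S(x)=D^{1/2}\,v_S(0,\sigma)
\end{equation}
as power series. The right side is analytic near $\{s\in[0,1]^k\}$. Taking $S=\emptyset$ and applying Lemma~\ref{ident} proves \eqref{gse}. We also record the case $k=1$, $\sigma=0$, $S=\{1\}$:
\begin{equation}\label{A2}
\cA(u,u)=\frac12\int_u^\infty\Ai .
\end{equation}

\section{The orthogonal ensemble}

We keep $r=2$, take $n=2N$, and consider the GOE of size $2N+1$, whose weight in the edge variable is $W^{1/2}$. We use de Bruijn's method \cite{dB}, written in the exterior algebra on $e_0,\dots,e_{2N}$. Brackets $[\,\cdot\,]$ denote the coefficient of top degree. Let
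\[
\xi(y)=\sum_{i<2N}y^iW(y)^{1/2}e_i+F(y)\,e_{2N},\qquad \Omega=\int_\R\xi'\xi ,
\]
where $F$ is one of the functions
\[
F_1(y)=\int_y^\infty\varphi_{2N,0}\Big/\int_\R\varphi_{2N,0},\qquad F_4(y)=\int_y^\infty\varphi_{2N+1,0}.
\]
Since $\int_\R\varphi_{n,0}=\sqrt2\,(e/n)^{n/2}(n-1)!!\to2$, we have $F_1\to\frac12\int_y^\infty\Ai$ and $F_4\to\int_y^\infty\Ai$, with exponential bounds. In both cases $F'$ is orthogonal to $\cV_{2N}$. Integration by parts then shows that $\Omega$ involves neither $e_{2N}$ nor $F$. Write $\langle Y\rangle=[Ye^\Omega]/[e_{2N}e^\Omega]$.

\begin{lemma}\label{ferm}
Let $F=F_1$. Both $\langle\xi(u_1)\cdots\xi(u_m)e_{2N}\rangle$ for even $m$, and $\langle\xi(u_1)\cdots\xi(u_m)\rangle$ for odd $m$, converge to $\Delta(u)\cA(u^{(2)})$. The convergence is locally uniform, with a uniform exponential bound as $\re u_i\to\infty$.
\end{lemma}

\begin{proof}
For even $m$, expand $e^\Omega$ and evaluate the confluent Vandermonde determinant. The average is
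\[
C(u)=\Delta(u)\prod_iW(u_i)^{1/2}\,Z_{N-m/2}\Bigl[\prod_i(u_i-\cdot)^2\Bigr]\Big/Z_N[1],
\]
and Lemma~\ref{moments} and \eqref{mu} apply. For odd $m$ and either choice of $F$,
\begin{equation}\label{odd}
\langle\xi(u_1)\cdots\xi(u_m)\rangle=\sum_i(-1)^{m-i}F(u_i)\,C(u\setminus u_i).
\end{equation}
The function $F_4$ is a primitive of an odd Hermite function, so it lies in $\cV_{2N+1}\setminus\cV_{2N}$. For $F=F_4$ the Vandermonde evaluation therefore applies again. It shows that \eqref{odd} equals
\[
c_N\,\Delta(u)\prod_iW(u_i)^{1/2}\,Z_{N-(m-1)/2}\Bigl[\prod_i(u_i-\cdot)^2\Bigr]\Big/\mu_{N,1},
\]
with $c_N$ independent of $m$. The case $m=1$ and \eqref{A2} give $c_N\to2$. So for $F=F_4$ the limit of \eqref{odd} is $2\Delta(u)\cA(u^{(2)})$. For $F=F_1$ it is half of this.
\end{proof}

From now on $F=F_1$, so that $\xi(\infty)=0$ and $\xi(-\infty)=e_{2N}$. The components of $\xi'$ form a basis of $\cV_{2N+1}$. Hence the finite $N$ generating function is a constant multiple of $[\Theta(-\infty)]$, where
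\[
\Theta(y)=\sum_{m\ge0}\ \int_{y_1>\dots>y_m>y}(\tc\xi')(y_1)\cdots(\tc\xi')(y_m)\,dy_1\cdots dy_m .
\]
This is the continuous solution of $\Theta'=-\Theta\,\tc\,\xi'$ with $\Theta(\infty)=1$. We claim that
\[
\Theta(y)=\prod_{j:\,x_j>y}\bigl(1+\sigma_j\xi(x_j)\bigr)\cdot\exp\Bigl(\int_y^\infty\tc^2\,\xi'\xi\Bigr)\cdot\bigl(1-\tc(y)\xi(y)\bigr),
\]
with the product taken in increasing order of $j$. Between thresholds the right side satisfies the differential equation, because $\xi^2=0$ and $\xi'\xi=-\xi\xi'$. Its limits from the two sides of $x_j$ agree, because $(1+\sigma_j\xi)(1-s_{j+1}\xi)=1-s_j\xi$. This proves the claim.

Dividing by the value at $\sigma=0$, we find that the finite $N$ generating function is
\[
\Bigl\langle\prod_j\bigl(1+\sigma_j\xi(x_j)\bigr)\cdot\exp\Bigl(-\int(1-\tc^2)\,\xi'\xi\Bigr)\cdot(e_{2N}-1)\Bigr\rangle .
\]
Expand the product over subsets $S$, and expand the exponential. By parity, even $|S|$ goes with $e_{2N}$ and odd $|S|$ goes with $-1$. By Lemma~\ref{ferm}, the average containing $\prod_{j\in S}\xi(x_j)\prod_a\xi'(y_a)\xi(y_a)$ tends to
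\[
(-1)^{|S|}\Delta(x_S)\,\Delta(y)^4\prod_{j\in S,\,a}(x_j-y_a)^2\;\cA\bigl(x_S^{(2)},y^{(4)}\bigr).
\]
Since $1-\tc^2=\sum_j\tilde\sigma_j\mathbf 1_{(x_j,\infty)}$, comparison with \eqref{series} shows that the limit series is
\[
\sum_S\prod_{j\in S}(-\sigma_j)\;\Delta(x_S)\,\Phi_S(x)\big|_{\sigma\to\tilde\sigma}.
\]
By \eqref{phihat}, this is the Taylor series of the right side of \eqref{goe}, which is analytic near $\{s\in[-1,1]^k\}$. Lemma~\ref{ident} completes the proof of Theorem~\ref{classical}.\qed

\chapter{Applications}

\section{The $m^{th}$ largest eigenvalue}

Let $k=1$ and $\sigma_1=\lambda$. Then $v(0)=\cosh\frac\mu2+\lambda^{-1/2}\sinh\frac\mu2\;\gamma_1$ and $\tilde\sigma_1=\tilde\lambda$. So Theorem~\ref{classical} reduces to Theorem~\ref{dieng}.

To illustrate Proposition~\ref{system}, take $\beta=6$. Regard $q=q_1$ as a function of $x=x_1$, and put $u=(\log D)'=\lambda R(x,x)$, so that $u'=-\lambda q^2$. For $S=\emptyset$ we find
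\[
h_{-2}=\Phi_{\{1\}},\qquad h_{-1}=-3\Phi_{\{1\}}',\qquad 2\pi_0=x\Phi_{\{1\}}-9\Phi_{\{1\}}'' .
\]
For $S=\{1\}$ we find $B_S=-\Phi_S$ and $A_S=3\Phi_S'-u\Phi_S$. Also $2\lambda\,\partial_yR(x,y)|_{y=x}=u^2-\lambda q^2$. With $\Phi_\emptyset=D^{1/3}f$ and $\Phi_{\{1\}}=D^{1/3}g$, equations \eqref{eqs} at $z=x$ become
\[
3f'=\lambda\,(3qg'-q'g),\qquad 9g''=(x+4\lambda q^2)\,g+2qf .
\]
The boundary conditions are $f\to1$ and $g,g'=O(e^{-\frac49x^{3/2}})$ as $x\to\infty$. Then $G_6=D^{1/3}f$, and \eqref{joint} gives the law of every $\hat\ell_m$. The case $\lambda=1$ is the one studied in \cite{Ru,GIKM,WX}.

\section{The interlacing property}

It is known \cite{FR} that the even-numbered GOE eigenvalues have the law of the GSE eigenvalues. In \cite{Di} this was recovered for one eigenvalue at a time. Theorem~\ref{classical} gives the joint statement.

\begin{cor}
The sequence $(\hat\ell_{2m})_{m\ge1}$ for $\beta=1$ has the same law as $(\hat\ell_m)_{m\ge1}$ for $\beta=4$.
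\end{cor}

\begin{proof}
Write $s_j=z_j\cdots z_k$ with $0<z_j\le1$. Then $G_1=\E\prod_jz_j^{N_j}$, where $N_j=\#\{i:\hat\ell_i>x_j\}$, and
\[
\E\prod_jz_j^{2\lfloor N_j/2\rfloor}=\sum_{\epsilon\in\{\pm1\}^k}\ \prod_j\frac{1+\epsilon_j/z_j}2\;G_1\big|_{z\to\epsilon z}.
\]
Insert \eqref{goe}. The $\tilde\sigma_j$ do not depend on $\epsilon$. If $j$ is the least element of $S$, then $\prod_{l\in S}\sigma_l$ depends on $\epsilon_j$ only through a factor $1-\epsilon_jz_j$, and $\sum_{\epsilon_j}(1+\epsilon_j/z_j)(1-\epsilon_jz_j)=0$. So only $S=\emptyset$ survives, and by \eqref{gse} the sum is $G_4(x,\tilde\sigma)$.
\end{proof}

\section{The Wishart ensembles}

Consider real Wishart matrices with identity covariance whose aspect ratio tends to a positive finite limit. Soshnikov \cite{So} proved that any fixed number of their largest eigenvalues, centered and scaled, converge jointly to the $\hat\ell_m$ with $\beta=1$. Formulas \eqref{joint} and \eqref{goe} therefore give the limiting joint law of the leading sample eigenvalues in that setting.

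\end{document}
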